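\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title{The Amount of Quantum Nonlocality\\ without Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1999, Bennett et al.\ found two orthonormal product bases whose elements cannot be told apart by local operations and classical communication. We ask how well this can be done. For their three-qubit SHIFT basis, we prove that the optimal error probability is exactly $(3-2^{4/3})/8$, and that a restriction to $r$ rounds costs an additional error of order $r^{-2}$. For their nine domino states, we prove that the optimal error lies between $1/36$ and $1/24$; the previous lower bound was $1.9\times10^{-8}$. The optimal probability of identifying the domino states unambiguously is exactly $7/9$. The proofs reduce these questions to classical problems about separately concave functions.
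\end{abstract}

\section{Introduction}\label{se:intro}

Local operations and classical communication (LOCC) describe what distant laboratories can do with a shared quantum system; see \cite{CLMOW} for a systematic account. Optimizing over this class is difficult because there is no bound on the number of messages. We carry out such an optimization for the original examples of \emph{nonlocality without entanglement}, due to Bennett, DiVincenzo, Fuchs, Mor, Rains, Shor, Smolin and Wootters~\cite{BDF}.

The smaller of these examples is the SHIFT basis of three qubits,
\begin{equation}\label{eq:shift}
  \ket{000},\quad \ket{111},\quad \ket{{\pm}01},\quad \ket{1{\pm}0},\quad \ket{01{\pm}},
\end{equation}
where $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$. One of the eight states is drawn uniformly at random, each of three parties receives one qubit, and they have to name the state. Although the states are orthogonal and unentangled, the infimum $\err$ of the error probability over all LOCC protocols is positive. We shall prove that
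\begin{equation}\label{eq:introShift}
  \err=\frac{3-2^{4/3}}{8}=0.0600\dots
\end{equation}
The infimum is not attained, and the best protocols with $r$ rounds exceed it by an amount of exact order $r^{-2}$. To our knowledge, this is the first orthonormal product basis for which a nonzero value of $\err$ has been determined.

The other example consists of the nine domino states of two qutrits,
\begin{equation}\label{eq:domino}
  \ket1\ket1,\quad \ket0\ket{0\pm1},\quad \ket{1\pm2}\ket0,\quad \ket2\ket{1\pm2},\quad \ket{0\pm1}\ket2,
\end{equation}
where $\ket{x\pm y}=(\ket x\pm\ket y)/\sqrt2$. Here we do not find the exact value of $\err$, but we determine it within a factor $3/2$:
\begin{equation}\label{eq:introDomino}
  \frac1{36}\leq\err<\frac1{24}.
\end{equation}
We do solve the corresponding problem of unambiguous discrimination, where the parties may abstain but must never be wrong. The optimal success probability is then $7/9$ for~\eqref{eq:domino} and $3/4$ for~\eqref{eq:shift}. We also show that every irreducible basis of domino type in $\C^d\otimes\C^d$ has $\err\geq 1/(6d^3)$, and that the exponent is optimal.

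The starting point is that, for such bases, only the diagonals of the measurement operators matter. These diagonals evolve like a martingale in which one party moves at a time. All protocols can therefore be bounded at once by a function which is concave in the variables of each party and dominates the terminal reward. For the SHIFT basis, the relevant information consists of three numbers $g_1,g_2,g_3$ measuring the coherence left in the three pairs of~\eqref{eq:shift}, and the reward is their maximum. The optimal majorant turns out to be
\[
  u(g)=(g_1+g_2)\Big(1+\frac{g_3^2}{g_1g_2}\Big)^{1/3},\qquad g_1\geq g_2\geq g_3>0,
\]
and the constant in~\eqref{eq:introShift} is $u(1,1,1)=2^{4/3}$.

Earlier quantitative bounds stop a protocol at the moment when it has gained a small amount of information and estimate the disturbance caused up to then. In this way, it was shown in~\cite{BDF} that every LOCC measurement of the domino states misses at least $5.31\times10^{-6}$ bits of information; we obtain $1/18$ of a bit. Childs, Leung, Man\v{c}inska and Ozols~\cite{CLMO} proved $\err\geq1.9\times10^{-8}$ for these states and $\err\geq1/(216D^2d^{10})$ for irreducible bases of domino type, where $D$ is the diameter of the tiling. The former is the best previous bound that we know of; see also the discussion by Cohen~\cite{Cohen}. Croke and Barnett~\cite{CB} solved the problem with one-way communication, where the error is about $0.164$. Kleinmann, Kampermann and Bru\ss~\cite{KKB} characterized the product bases with $\err=0$. For the SHIFT basis, Bhattacharya, Saha, Guha and Banik~\cite{BSGB} obtained $\err\leq(4-\sqrt{10})/8\approx0.105$ by a one-way protocol and left the effect of two-way communication open. This basis also plays a central role in the study of indefinite causal order~\cite{KB}.

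The use of concave majorants comes from martingale theory. It is Burkholder's method~\cite{Burkholder}, formulated in general terms by Beiglb\"ock and Nutz~\cite{BN}, and the version with alternating moves goes back to Aumann and Hart~\cite{AH}. Ma and Ishwar~\cite{MI} and Braverman, Garg, Pankratov and Weinstein~\cite{BGPW} used separately concave functions to compute the information cost of classical protocols. Our analysis of the number of rounds follows an idea of~\cite{BGPW}, where a cubic loss per message leads to the rate $r^{-2}$ for the AND function. In the quantum setting, Chitambar, Cui and Lo~\cite{CCL} constructed LOCC monotones which give optimal, unattained values for a task of entanglement distillation.

Section~\ref{se:reduction} contains the reduction to a classical problem, which is solved for the SHIFT basis in Section~\ref{se:shift}. Section~\ref{se:domino} treats the domino states and their analogues in higher dimensions, and Section~\ref{se:unamb} deals with unambiguous discrimination.

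\section{LOCC Protocols and Separately Concave Functions}\label{se:reduction}

There are $n\geq2$ parties, and party $i$ holds the space $\C^{X_i}$, where $X_i$ is a set with $d_i\geq2$ elements. The $N=d_1\cdots d_n$ elements of $X_1\times\dots\times X_n$ are called \emph{cells}. A \emph{domino} is a pair $e=\{z,z'\}$ of cells which differ in exactly one coordinate, the \emph{direction} of $e$. We fix a nonempty family $\cD$ of disjoint dominoes. The associated orthonormal product basis consists of the vectors
\[
  \psi_e^\pm=\frac{\ket z\pm\ket{z'}}{\sqrt2},\qquad e=\{z,z'\}\in\cD,
\]
and the vectors $\ket z$ for the cells not covered by $\cD$. Both~\eqref{eq:shift} and~\eqref{eq:domino} are of this form.

A \emph{protocol} is a finite rooted tree whose nodes $v$ carry tuples $(A_1^v,\dots,A_n^v)$ of positive semidefinite operators on the local spaces. At the root, all operators are identities. At each interior node $v$, one party $i$ \emph{splits} its operator: the children $w$ satisfy $\sum_w A_i^w=A_i^v$ and $A_j^w=A_j^v$ for $j\neq i$. Each leaf $\ell$ carries a basis vector $\psi_\ell$, the guess. The operators $E_\ell=A_1^\ell\otimes\dots\otimes A_n^\ell$ sum to the identity, and the probability of error is
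\[
  1-\frac1N\sum_\ell\bra{\psi_\ell}E_\ell\ket{\psi_\ell}.
\]
The number of \emph{rounds} is the depth of the tree. We write $\err_r$ for the infimum of the error over protocols with at most $r$ rounds, and $\err=\inf_r\err_r$.

This is the usual model of an LOCC measurement, as in~\cite{CLMO}. Indeed, such a measurement yields a tree with $A_i^v=K^*K$, where $K$ is the product of the Kraus operators applied by party $i$ on the way to $v$. Conversely, a split $A=\sum_wA^w$ is implemented by the Kraus operators $(A^w)^{1/2}A^{-1/2}$ on the support of $A$. Admitting limits of protocols does not change $\err$.

A \emph{classical protocol} is defined in the same way, with vectors $a_i\in\R_+^{X_i}$ in place of the operators and without guesses. Its root is the tuple $\one$ whose entries are all equal to one. Given $(a_1,\dots,a_n)$, we set
\[
  p_z=\prod_{i=1}^n a_i(z_i),\qquad g_e=\sqrt{p_zp_{z'}}\quad\text{for }e=\{z,z'\}\in\cD.
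\]
Functions of $(a_1,\dots,a_n)$ are also regarded as functions of the nodes. The \emph{value} of a classical protocol is
\[
  \sum_\ell\max_{e\in\cD}g_e(\ell).
\]
Let $\Gamma_r$ be the supremum of the value over classical protocols with at most $r$ rounds, and let $\Gamma=\sup_r\Gamma_r$.

\begin{proposition}\label{pr:reduction}
  We have $\err_{r+n}\leq(|\cD|-\Gamma_r)/N\leq\err_r$. In particular,
  \[
    \err=\frac{|\cD|-\Gamma}{N}.
  \]
\end{proposition}

\begin{proof}
  Set
  \[
    \lambda=\sum_{z\text{ not covered}}p_z+\frac12\sum_{z\text{ covered}}p_z.
  \]
  Every classical protocol satisfies $\sum_\ell p_z(\ell)=1$ for all $z$, and therefore $\sum_\ell\lambda(\ell)=N-|\cD|$.

  The diagonals of the operators in a protocol form a classical protocol with $p_z(\ell)=\bra zE_\ell\ket z$. As $E_\ell$ is positive semidefinite,
  \[
    \bra{\psi_e^\pm}E_\ell\ket{\psi_e^\pm}\leq\tfrac12\big(p_z(\ell)+p_{z'}(\ell)\big)+g_e(\ell).
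  \]
  Thus $\bra{\psi_\ell}E_\ell\ket{\psi_\ell}\leq\lambda(\ell)+\max_eg_e(\ell)$, whatever the guess. Summing over the leaves gives the second inequality.

  Conversely, regard a classical protocol as a tree of diagonal operators and extend it as follows. At a leaf, let $e=\{z,z'\}$ maximize $g_e$ and let $i$ be its direction. The parties $j\neq i$ successively split their operators into the terms $a_j(x)\ket x\bra x$. If one of their outcomes differs from $z_j$, then party $i$ does the same. Otherwise, party $i$ uses the terms $a_i(x)\ket x\bra x$ for $x\neq z_i,z_i'$, together with
  \[
    \tfrac12\ket{\phi_\pm}\bra{\phi_\pm},\qquad \phi_\pm=\sqrt{a_i(z_i)}\,\ket{z_i}\pm\sqrt{a_i(z_i')}\,\ket{z_i'}.
  \]
  After these two outcomes, the guess is $\psi_e^\pm$. Together they contribute $\frac12(p_z+p_{z'})+g_e$ to $N$ times the success probability. The remaining outcomes correspond to the cells $y\notin e$, and the guess is a basis vector which is not orthogonal to $\ket y$. This contributes $p_y/2$ if $y$ is covered and $p_y$ if not. The total for the leaf is $\lambda+\max_eg_e$, which proves the first inequality.
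\end{proof}

Let us call a real function $U(a_1,\dots,a_n)$ \emph{admissible} if it is concave and positively homogeneous of degree one in each $a_i\in\R_+^{X_i}$ separately. The following is the verification step of Burkholder's method (cf.\ \cite{AH,BN,Burkholder}).

\begin{lemma}\label{le:verification}
  If $U$ is admissible, then $\sum_\ell U(\ell)\leq U(\one)$ for every classical protocol. If moreover $U\geq\max_eg_e$, then $\Gamma\leq U(\one)$.
\end{lemma}

\begin{proof}
  A concave, positively homogeneous function is superadditive. Hence $U(v)\geq\sum_wU(w)$ at every interior node $v$ with children $w$, and the claim follows by summing over $v$.
\end{proof}

\section{The SHIFT Basis}\label{se:shift}

Our main result reads as follows.

\begin{theorem}\label{th:shift}
  For the SHIFT basis~\eqref{eq:shift},
  \[
    \err=\frac{3-2^{4/3}}8.
  \]
  Moreover, there is a constant $C>0$ such that
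  \[
    \frac1{Cr^2}\leq\err_r-\err\leq\frac C{r^2},\qquad r\geq1.
  \]
\end{theorem}

Writing $(a_0,a_1)$, $(b_0,b_1)$ and $(c_0,c_1)$ for the vectors of the three parties, we have
\[
  g_1=\sqrt{a_0a_1}\,b_0c_1,\qquad g_2=a_1\sqrt{b_0b_1}\,c_0,\qquad g_3=a_0b_1\sqrt{c_0c_1}.
\]
If the third party multiplies $c_1$ by $s$ and $c_0$ by $t$, then $g=(g_1,g_2,g_3)$ becomes
\begin{equation}\label{eq:move}
  (sg_1,\;tg_2,\;\sqrt{st}\,g_3).
\end{equation}
A split by this party amounts to a finite family of pairs $(s,t)\in\R_+^2$ with sum $(1,1)$. The same holds for party $i=1,2$, with the square root in the $i$th coordinate. Thus, the available moves are invariant under all permutations of the coordinates of $g$.

\subsection{The Optimal Majorant}

For $g\in\R_+^3$ with ordered entries $g_{(1)}\geq g_{(2)}\geq g_{(3)}$, define
\[
  \rho(g)=\frac{g_{(3)}^3}{g_1g_2g_3},\qquad u(g)=(g_{(1)}+g_{(2)})\,(1+\rho(g))^{1/3},
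\]
where $\rho(g):=0$ if $g_{(3)}=0$. As $\rho(g)\leq g_{(3)}/g_{(1)}\leq1$ for $g\neq0$, the function $u$ is continuous. It is symmetric and positively homogeneous of degree one, and it dominates $\max_ig_i$.

\begin{lemma}\label{le:concave}
  Let $\kappa>0$ and $f(t)=u(1,t,\sqrt{\kappa t})$. Then $f$ is concave on $[0,\infty)$, and it is $C^1$ and piecewise $C^2$ on $(0,\infty)$. With $\varrho=\varrho(t)=t^{3/2}/\sqrt\kappa$ and $\tau=\min\{\kappa,1\}$,
  \begin{equation}\label{eq:second}
    f''(t)=-\frac{\varrho\,(1-\varrho)\,(\kappa-t)}{4t^3(1+\varrho)^{5/3}}<0,\qquad 0<t<\tau.
  \end{equation}
  Consequently, $u(g)$ is an admissible function of $(a,b,c)$.
\end{lemma}

\begin{proof}
  For $0<t\leq\tau$, the smallest of $1,t,\sqrt{\kappa t}$ is $t$, so that
  \[
    f(t)=(1+\sqrt{\kappa t})(1+\varrho)^{1/3},\qquad
    f'(t)=\frac{\sqrt{\kappa/t}+\sqrt{t/\kappa}+2t}{2(1+\varrho)^{2/3}},
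  \]
  with the derivative at $\tau$ taken from the left. Another differentiation gives~\eqref{eq:second}; the sign follows from $\varrho=t\sqrt{t/\kappa}<1$. By symmetry and homogeneity,
  \begin{equation}\label{eq:inversion}
    f(t)=tf(1/t),
  \end{equation}
  and hence $f''(t)=t^{-3}f''(1/t)<0$ for $t>1/\tau$.

  Suppose that $\kappa<1$. On $[\kappa,1/\kappa]$, the smallest entry is $\sqrt{\kappa t}$ and $f(t)=(1+t)(1+\kappa)^{1/3}$ is affine. Since $\varrho(\kappa)=\kappa$, its slope equals $f'(\kappa-)$. Thus $f$ is $C^1$ at $\kappa$, and by~\eqref{eq:inversion} also at $1/\kappa$. If $\kappa\geq1$, the identity $\sqrt\kappa+1/\sqrt\kappa+2=(1+\sqrt\kappa)(1+\varrho(1))$ shows that $f'(1-)=f(1)/2$. By~\eqref{eq:inversion}, $f'(1+)=f(1)-f'(1-)$ has the same value. In both cases, $f$ is $C^1$ and concave.

  It follows that
  \begin{equation}\label{eq:W}
    W(s,t):=u(s,t,\sqrt{\kappa st}),
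  \end{equation}
  which equals $sf(t/s)$ for $s>0$, is concave on $\R_+^2$. If $g$ has positive entries and $\kappa=g_3^2/(g_1g_2)$, the value of $u$ at~\eqref{eq:move} is $W(sg_1,tg_2)$. This proves concavity in $c$ when $a$ and $b$ have positive entries. The general case follows by continuity, and the other two parties by symmetry.
\end{proof}

Lemma~\ref{le:verification} now gives $\Gamma\leq u(1,1,1)=2^{4/3}$. To approach this bound, we always let the party with the smallest $g_i$ make a split, chosen so that another coordinate becomes the smallest by a narrow margin.

\begin{lemma}\label{le:protocol}
  We have $\Gamma_r\geq2^{4/3}-O(r^{-2})$.
\end{lemma}

\begin{proof}
  Let $x_0=1$ and $x_j=(r+1-j)/r$ for $1\leq j\leq r+1$, and set
  \[
    G_j=(1,\;x_{j-1}^2x_j,\;x_{j-1}x_j^2).
  \]
  Then $G_1=(1,1,1)$ and $G_{r+1}=(1,0,0)$. We construct a classical protocol in which, at every node of depth $j-1$, the vector $g$ is a positive multiple of a permutation of $G_j$.

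  By symmetry and homogeneity, it suffices to describe the split at $g=G_j$, where $j\leq r$. Write $t=x_{j-1}^2x_j$ and $y=x_jx_{j+1}^2$. As $0\leq y<t\leq1$, there are $\alpha,\beta>0$ such that
  \[
    (1,t)=\alpha(1,y)+\beta(y,1),\qquad\text{and then}\qquad\alpha+\beta=\frac{1+t}{1+y}.
  \]
  The third party uses the pairs $(\alpha,\alpha y/t)$ and $(\beta y,\beta/t)$, whose sum is $(1,1)$. By~\eqref{eq:move}, the vectors at the two children are
  \[
    \alpha\,(1,\,y,\,x_j^2x_{j+1})\qquad\text{and}\qquad\beta\,(y,\,1,\,x_j^2x_{j+1}),
  \]
  which are multiples of permutations of $G_{j+1}$, as required.

  After $r$ rounds, the value is
  \begin{equation}\label{eq:product}
    \prod_{j=1}^r\frac{1+x_{j-1}^2x_j}{1+x_jx_{j+1}^2}
    =(1+x_0^2x_1)\prod_{j=1}^r\frac{1+x_j^2x_{j+1}}{1+x_jx_{j+1}^2}.
  \end{equation}
  The function
  \[
    \Delta(x,y)=\log\frac{1+x^2y}{1+xy^2}-\frac13\log\frac{1+x^3}{1+y^3}
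  \]
  is smooth on $[0,1]^2$, and $h\mapsto\Delta(x+h,x-h)$ is odd with derivative zero at $h=0$. Hence $\Delta(x,y)=O(|x-y|^3)$ uniformly. By telescoping, \eqref{eq:product} equals
  \[
    (1+x_0^2x_1)(1+x_1^3)^{1/3}\,e^{O(r^{-2})}=2^{4/3}+O(r^{-2}).\qedhere
  \]
\end{proof}

\subsection{The Cost of Finitely Many Rounds}

Fix a classical protocol and write $u(v)$ and $\rho(v)$ for the values at $g(v)$. Define the \emph{loss} at an interior node $v$ with children $w$, and at a leaf $\ell$, by
\[
  \delta(v)=u(v)-\sum_wu(w),\qquad\delta(\ell)=u(\ell)-\max_ig_i(\ell).
\]
The losses are nonnegative, and their sum is $2^{4/3}$ minus the value of the protocol. We measure progress by the truncation
\[
  \chi=\min\{(\rho-\tfrac14)^+,\tfrac14\}.
\]

\begin{lemma}\label{le:cubic}
  With $K=2304$, every interior node $v$ satisfies
  \[
    \sum_wu(w)\big((\chi(v)-\chi(w))^+\big)^3\leq K\delta(v).
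  \]
\end{lemma}

\begin{proof}
  We may assume that the third party splits and that $\chi(v)>0$, so that $g(v)$ has positive entries. Let $\kappa=g_3(v)^2/(g_1(v)g_2(v))$ and let $L$ be the linear function tangent to~\eqref{eq:W} at $(g_1(v),g_2(v))$. Then $\delta(v)$ is the sum of the nonnegative numbers
  \[
    \delta_w=(L-W)(g_1(w),g_2(w)).
  \]
  It suffices to show that $u(w)(\chi(v)-\chi(w))^3\leq K\delta_w$ for each child with $g(w)\neq0$ and $\chi(w)<\chi(v)$. Both sides are homogeneous in $g(w)$. After exchanging the first two coordinates if necessary, we may thus assume that $g(w)=(1,t_w,\sqrt{\kappa t_w})$ with $t_w\leq1$. Set $t_v=g_2(v)/g_1(v)$.

  In the notation of Lemma~\ref{le:concave},
  \[
    \rho(1,t,\sqrt{\kappa t})=\min\{\varrho(t),\varrho(1/t),\kappa\}.
  \]
  As $\varrho$ is increasing and $\varrho(\kappa)=\kappa$, this gives $\rho(v)\leq\varrho(\min\{t_v,\tau\})$. It also gives $\rho(w)=\varrho(t_w)$, because $\rho(w)<\rho(v)\leq\kappa$. Let $\rho_-=\frac14+\chi(w)$ and $\rho_+=\frac14+\chi(v)$, and let $t_\pm=\varrho^{-1}(\rho_\pm)$. Since $\rho(w)\leq\rho_-<\rho_+\leq\rho(v)$, we have
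  \[
    t_w\leq t_-<t_+\leq\min\{t_v,\tau\}.
  \]
  On $(t_-,t_+)$ we have $\frac14\leq\varrho\leq\frac12$, so that \eqref{eq:second} yields $-f''(t)\geq(t_+-t)/(64t_+^3)$. The convex function $L(1,\cdot)-f$ vanishes at $t_v$ together with its derivative. Therefore,
  \[
    \delta_w\geq L(1,t_-)-f(t_-)\geq\int_{t_-}^{t_+}\frac{(t-t_-)(t_+-t)}{64t_+^3}\,dt=\frac{(1-t_-/t_+)^3}{384}.
  \]
  Moreover,
  \[
    1-t_-/t_+=1-(\rho_-/\rho_+)^{2/3}\geq\tfrac23(1-\rho_-/\rho_+)\geq\rho_+-\rho_-=\chi(v)-\chi(w).
  \]
  Finally, $1/\sqrt\kappa=\varrho(1)\geq\rho(v)>\frac14$ and $\rho(w)<\frac12$ imply that $u(w)\leq5\,(3/2)^{1/3}<6$. The claim follows, as $K=6\cdot384$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shift}]
  Lemmas~\ref{le:verification}, \ref{le:concave} and~\ref{le:protocol} show that $\Gamma=2^{4/3}$ and $\Gamma-\Gamma_r=O(r^{-2})$. By Proposition~\ref{pr:reduction}, it remains to bound $\Gamma-\Gamma_r$ from below.

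  Consider a classical protocol with at most $r$ rounds and let $\eps=1/(8r)$. Since $x\leq\eps+\eps^{-2}(x^+)^3$ for all real $x$, Lemma~\ref{le:cubic} gives
  \begin{align*}
    u(v)\chi(v)-\sum_wu(w)\chi(w)&=\chi(v)\delta(v)+\sum_wu(w)(\chi(v)-\chi(w))\\
    &\leq\eps u(v)+(\tfrac14+K\eps^{-2})\,\delta(v)
  \end{align*}
  at every interior node. At a leaf, $u\chi\leq3g_{(1)}\rho\leq3g_{(3)}\leq3\delta$. The sum of $u$ over the nodes of any fixed depth is at most $\Gamma$, and $u\chi=\Gamma/4$ at the root. Summing over all nodes, we obtain
  \[
    \frac\Gamma4\leq\eps r\,\Gamma+(3+K\eps^{-2})\sum_v\delta(v).
  \]
  Hence $\Gamma-\Gamma_r\geq\Gamma/(8(3+64Kr^2))$.
\end{proof}

\begin{remark}
  The optimum is not attained by a single infinite tree either, if its error is understood as a limit of the errors of its truncations. Discard the nodes that occur with probability zero. If all diagonals remain constant vectors, the value of every truncation is $1$. Otherwise, consider a first split that produces a nonconstant diagonal. There $\kappa=1$, so $f$ is strictly concave and the loss is positive. The same loss occurs in all deeper truncations.
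\end{remark}

\begin{remark}
  Suppose that each state of the $i$th pair in~\eqref{eq:shift} has prior probability $\pi_i>0$, the remaining mass being on $\ket{000}$ and $\ket{111}$. Then the optimal error is
  \[
    \pi_1+\pi_2+\pi_3-u(\pi_1,\pi_2,\pi_3).
  \]
  Indeed, the proof of Proposition~\ref{pr:reduction} applies with the terms weighted by the priors, which replaces $g_i$ by $\pi_ig_i$. In Lemma~\ref{le:protocol}, choose $x_0\geq x_1>0$ such that $G_1$ is proportional to the decreasing rearrangement of $\pi$, and let $x_j=x_1(r+1-j)/r$. Then~\eqref{eq:product} converges to $(1+x_0^2x_1)(1+x_1^3)^{1/3}=u(G_1)$.
\end{remark}

\section{Domino Bases}\label{se:domino}

The function $\sum_eg_e$ is always admissible and yields the trivial bound $\err\geq0$. We improve on it by subtracting a multiple of a harmonic mean. Given a party $i$ and $\sigma\in\R^{X_i}$, write
\[
  \xi_e=\sigma(z_i)+\sigma(z_i'),\qquad\eta_e=|\sigma(z_i)-\sigma(z_i')|,\qquad e=\{z,z'\}\in\cD.
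\]
For a probability vector $h$, let $\Var_h\xi=\sum_eh_e\xi_e^2-(\sum_eh_e\xi_e)^2$.

\begin{lemma}\label{le:harmonic}
  Let $\cT\subseteq\cD$ have at least two elements and let $0<\theta\leq1$. Suppose that
  \begin{equation}\label{eq:criterion}
    \theta\Big(2\Var_h\xi+\sum_{e\in\cT}h_e\eta_e^2\Big)\leq\sum_{e\in\cT}\frac{\eta_e^2}{h_e}
  \end{equation}
  for all $i$, all $\sigma\in\R^{X_i}$ and all strictly positive probability vectors $h$ on $\cT$. Then $\err\geq\theta/(N|\cT|)$.
\end{lemma}

\begin{proof}
  Let
  \[
    U=\sum_{e\in\cD}g_e-\theta H,\qquad H=\Big(\sum_{e\in\cT}\frac1{g_e}\Big)^{-1},
  \]
  with $H:=0$ if $g_e=0$ for some $e\in\cT$. This function is continuous and separately homogeneous of degree one. As $H\leq\min_{e\in\cT}g_e$ and $|\cT|\geq2$, we have $U\geq\max_eg_e$.

  It suffices to check concavity at points where all entries are positive. Every line through such a point in the variable $a_i$ has the form $a_i(x)(1+2t\sigma(x))$. Along this line, the derivatives at $t=0$ are $g_e'=g_e\xi_e$ and $g_e''=-g_e\eta_e^2$, so that
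  \[
    (1/g_e)'=-\xi_e/g_e,\qquad(1/g_e)''=(2\xi_e^2+\eta_e^2)/g_e.
  \]
  With $h_e=H/g_e$ for $e\in\cT$, it follows that
  \[
    H''=-H\Big(2\Var_h\xi+\sum_{e\in\cT}h_e\eta_e^2\Big),\qquad\sum_{e\in\cD}g_e''\leq-H\sum_{e\in\cT}\frac{\eta_e^2}{h_e}.
  \]
  Thus $U''\leq0$ by~\eqref{eq:criterion}, and $U$ is admissible. Since $U(\one)=|\cD|-\theta/|\cT|$, we conclude by Lemma~\ref{le:verification} and Proposition~\ref{pr:reduction}.
\end{proof}

\subsection{The Nine Domino States}

\begin{theorem}\label{th:domino}
  For the domino states~\eqref{eq:domino}, we have $1/36\leq\err<1/24$.
\end{theorem}

The error of the best guess of a random variable from an observation is at most half of its conditional entropy in bits~\cite{HR}. This gives the following bound for the quantity studied in~\cite{BDF}.

\begin{corollary}
  The mutual information between a uniformly chosen domino state and the outcome of an LOCC measurement is at most $\log_29-1/18$ bits.
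\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:domino}]
  We call the parties Alice and Bob, with vectors $a=(a_0,a_1,a_2)$ and $b=(b_0,b_1,b_2)$. Numbering the dominoes as in~\eqref{eq:domino},
  \[
    g_1=a_0\sqrt{b_0b_1},\quad g_2=\sqrt{a_1a_2}\,b_0,\quad g_3=a_2\sqrt{b_1b_2},\quad g_4=\sqrt{a_0a_1}\,b_2.
  \]

  For the lower bound, we verify~\eqref{eq:criterion} with $\cT=\cD$ and $\theta=1$. Adding a constant to $\sigma$ changes neither side, so let $\sigma=(\alpha,0,\beta)$. For Alice, $\xi=(2\alpha,\beta,2\beta,\alpha)$ and $\eta=(0,|\beta|,0,|\alpha|)$. The formulas for Bob are the same if the dominoes are listed in the order $2,3,4,1$, so it suffices to treat Alice. With $\mu=2h_1+h_4$ and $\nu=2h_3+h_2$, the inequality to be shown is
  \[
    (8h_1+3h_4-2\mu^2)\alpha^2+(8h_3+3h_2-2\nu^2)\beta^2-4\mu\nu\alpha\beta\leq\frac{\alpha^2}{h_4}+\frac{\beta^2}{h_2}.
  \]
  We use $-2\alpha\beta\leq(h_2/h_4)\alpha^2+(h_4/h_2)\beta^2$ and compare coefficients. By the symmetry $(h_1,h_4)\leftrightarrow(h_3,h_2)$, it is enough to prove that
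  \begin{equation}\label{eq:coefficient}
    h_4(8h_1+3h_4-2\mu^2)+2\mu\nu h_2\leq1.
  \end{equation}
  Set $x=h_1$, $y=h_4$ and $s=h_2+h_3$. Then $x+y+s=1$ and $\nu h_2\leq s^2$. Now~\eqref{eq:coefficient} follows from the polynomial identity
  \begin{multline*}
    (x+y+s)^3-y(8x+3y)(x+y+s)+2y(2x+y)^2-2(2x+y)s^2\\
    =x^3+y\big(2x^2+(x-s)^2\big)+s(3x^2-xs+s^2),
  \end{multline*}
  whose right-hand side is nonnegative. Lemma~\ref{le:harmonic} yields $\err\geq1/36$.

  For the upper bound, we first show that from any node $(a,b)$ the parties can collect the value
  \[
    V(a,b)=g_1+g_3+\sqrt{g_2^2+g_4^2}.
  \]
  Alice splits $a$ into $(a_0,ta_1,0)$ and $(0,(1-t)a_1,a_2)$. In the first case, Bob splits $b$ into $(b_0,b_1,0)$ and $(0,0,b_2)$; in the second, into $(b_0,0,0)$ and $(0,b_1,b_2)$. The four leaves contribute $g_1+\sqrt t\,g_4+\sqrt{1-t}\,g_2+g_3$, and the maximum over $t\in[0,1]$ is $V(a,b)$.

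  At the root, let Alice split her vector into $a=(0.85,\,0.5,\,0.15)$ and its reversal. After the outcome $a$, Bob splits his vector into
  \[
    b'=(0.94,\,0.85,\,0.01)\qquad\text{and}\qquad b''=(0.06,\,0.15,\,0.99).
  \]
  We have
  \begin{align*}
    V(a,b')&=0.85\sqrt{0.799}+0.15\sqrt{0.0085}+\sqrt{0.0663125}>1.031,\\
    V(a,b'')&=0.85\sqrt{0.009}+0.15\sqrt{0.1485}+\sqrt{0.4168125}>0.784.
  \end{align*}
  Reversing both $a$ and $b$ permutes the $g_e$, so the same amount can be collected after Alice's other outcome. Hence $\Gamma>3.63$ and $\err<0.37/9<1/24$.
\end{proof}

\subsection{Irreducible Tilings}

Each domino $\{z,z'\}\in\cD$ of direction $i$ defines an edge $\{z_i,z_i'\}$ on the vertex set $X_i$. Following~\cite{CLMO}, we call $\cD$ \emph{irreducible} if the resulting graph on $X_i$ is connected for every $i$. In that case, we fix a subfamily $\cT\subseteq\cD$ with exactly one domino for each edge of a spanning tree of each graph. Then $|\cT|=\sum_i(d_i-1)\geq2$.

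\begin{theorem}\label{th:general}
  If $\cD$ is irreducible, then
  \[
    \err\geq\frac1{3N\sum_i(d_i-1)}.
  \]
  In particular, $\err\geq1/(6d^2(d-1))$ on $\C^d\otimes\C^d$. For every odd $d\geq3$, there is an irreducible family on this space with $\err\leq\pi^2/(8d^2(d-1))$.
\end{theorem}

\begin{proof}
  The numbers $\xi_e$ lie in the interval $[2\min\sigma,2\max\sigma]$. By connectedness and the Cauchy--Schwarz inequality,
  \[
    \Var_h\xi\leq(\max\sigma-\min\sigma)^2\leq\Big(\sum_{e\in\cT}\eta_e\Big)^2\leq\sum_{e\in\cT}\frac{\eta_e^2}{h_e}.
  \]
  As $h_e\leq1/h_e$, condition~\eqref{eq:criterion} holds with $\theta=1/3$, which proves the lower bound.

  For the example, let $X_1=X_2=\{0,\dots,d-1\}$ index the rows and columns, and consider the partitions
  \[
    P=\big\{\{0,1\},\{2,3\},\dots,\{d-1\}\big\},\quad Q=\big\{\{0\},\{1,2\},\dots,\{d-2,d-1\}\big\}.
  \]
  Place dominoes on the two-element blocks of $P$ in row $0$ and in column $d-1$, and on those of $Q$ in row $d-1$ and in column $0$. These $2(d-1)$ dominoes are disjoint, and both graphs are paths.

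  Let $\omega=\pi/(2(d-1))$. Alice splits her vector into $(\cos^2x\omega)_x$ and $(\sin^2x\omega)_x$. The first outcome eliminates row $d-1$. Bob then splits his vector into its restrictions to the blocks of $P$. If his block is $\{0,1\}$, Alice splits along $Q$, and if it is $\{d-1\}$, she splits along $P$. Every domino outside row $d-1$ now has a leaf of its own, with $g_e$ unchanged since the first round. The second outcome is treated symmetrically. In total, each domino lying in a row contributes $1$, and a domino joining the rows $x$ and $x+1$ contributes
  \[
    \cos(x\omega)\cos((x+1)\omega)+\sin(x\omega)\sin((x+1)\omega)=\cos\omega.
  \]
  Thus $|\cD|-\Gamma\leq(d-1)(1-\cos\omega)\leq\pi^2/(8(d-1))$.
\end{proof}

\section{Unambiguous Discrimination}\label{se:unamb}

We now allow leaves at which the parties abstain from guessing. Let $q$ be the probability of abstention and $\eps$ the probability of a wrong guess. A measurement is \emph{unambiguous} if $\eps=0$, and its success probability is then $1-q$. For this problem, a piecewise multilinear function gives the exact answer in both examples of~\cite{BDF}.

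\begin{theorem}\label{th:unamb}
  If $\cD$ is irreducible, then every protocol satisfies
  \begin{equation}\label{eq:tradeoff}
    q+\eps+2\sqrt\eps\geq\frac2N.
  \end{equation}
  The optimal success probability of unambiguous discrimination, by protocols or by limits of protocols, is $7/9$ for the domino states and $3/4$ for the SHIFT basis.
\end{theorem}

\begin{proof}
  Let $\cT$ be as above. Choose a root $o$ in the spanning tree of $X_i$ and write $\hat x$ for the parent of $x\neq o$. For $a\in\R_+^{X_i}$, define
  \[
    \varphi_i(a)=\Big(a(o)-\sum_{x\neq o}\big(a(\hat x)-a(x)\big)^+\Big)^+.
  \]
  Following the path from $o$ to any given vertex shows that $\varphi_i(a)\leq\min_xa(x)$. Since $|t|-2t^+=-t$, the function
  \begin{multline}\label{eq:convex}
    \sum_{x\neq o}|a(\hat x)-a(x)|+2\varphi_i(a)\\
    =\max\Big\{\sum_{x\neq o}|a(\hat x)-a(x)|,\;2a(o)-\sum_{x\neq o}\big(a(\hat x)-a(x)\big)\Big\}
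  \end{multline}
  is convex. We claim that
  \[
    F=\sum_{\{z,z'\}\in\cT}|p_z-p_{z'}|+2\prod_{i=1}^n\varphi_i(a_i)
  \]
  is convex in each $a_i$. Let $\Phi=\prod_{j\neq i}\varphi_j(a_j)$. A domino of direction $i$ contributes a term $|a_i(\hat x)-a_i(x)|$ with the coefficient $\prod_{j\neq i}a_j(z_j)\geq\Phi$, and the other dominoes contribute linear terms. Thus $F$ is $\Phi$ times~\eqref{eq:convex} plus a convex function, as claimed. As $F$ is also separately homogeneous, $-F$ is admissible. Applying Lemma~\ref{le:verification} to the diagonals of a protocol, we find
  \begin{equation}\label{eq:sumF}
    \sum_\ell F(\ell)\geq F(\one)=2.
  \end{equation}

  For every domino $\{z,z'\}$, the bound on $\varphi_i$ gives
  \begin{equation}\label{eq:absorb}
    |p_z-p_{z'}|+2\prod_i\varphi_i(a_i)\leq|p_z-p_{z'}|+2\min\{p_z,p_{z'}\}=p_z+p_{z'}.
  \end{equation}
  The dominoes being disjoint, it follows that $F(\ell)\leq\tr E_\ell$. Hence the leaves with abstention contribute at most $Nq$ to~\eqref{eq:sumF}.

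  At a leaf with a guess, set $\eps_\ell=\tr E_\ell-\bra{\psi_\ell}E_\ell\ket{\psi_\ell}$; these numbers sum to $N\eps$. Let $T$ be the cell or domino supporting $\psi_\ell$. Using~\eqref{eq:absorb} for one domino in $\cT\setminus\{T\}$, we see that the product term of $F$ and the terms of all dominoes other than $T$ add up to at most $\sum_{z\notin T}p_z\leq\eps_\ell$. If $T=\{z,z'\}\in\cT$, the remaining term is
  \[
    |p_z-p_{z'}|=2\,\big|\operatorname{Re}\bra{\psi_T^+}E_\ell\ket{\psi_T^-}\big|\leq2\sqrt{\eps_\ell\tr E_\ell}.
  \]
  By the Cauchy--Schwarz inequality and $\sum_\ell\tr E_\ell=N$, the leaves with a guess contribute at most $N\eps+2N\sqrt\eps$. This proves~\eqref{eq:tradeoff}. The inequality passes to limits, and both of our examples are irreducible, so we obtain the upper bounds $7/9$ and $3/4$.

  These bounds are attained by giving up one domino. For~\eqref{eq:domino}, Alice tests projectively whether her index is $0$. If so, Bob measures in the basis $\ket{0\pm1},\ket2$. If not, Bob tests whether his index is $0$, in which case Alice measures $\ket{1\pm2}$. If neither index is $0$, Alice measures $\ket1,\ket2$, and Bob then measures $\ket1,\ket2$ or $\ket{1\pm2}$ according to whether she found $1$ or $2$. The parties abstain when Bob finds $\ket2$. This identifies the seven states other than $\ket{0\pm1}\ket2$ with certainty.

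  For~\eqref{eq:shift}, the first party measures $\ket0,\ket1$. If the result is $0$, the second party does the same, and the third measures $\ket\pm$ after the results $01$ and $\ket0,\ket1$ after $00$. If the first result is $1$, the third party measures $\ket0,\ket1$, and the second measures $\ket\pm$ if the third found $0$ and $\ket0,\ket1$ otherwise. Abstaining at the cells $001$ and $101$, the parties identify the six states other than $\ket{{\pm}01}$ with certainty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
R.~J. Aumann and S.~Hart.
\newblock Bi-convexity and bi-martingales.
\newblock {\em Israel J. Math.}, 54:159--180, 1986.

\bibitem{BN}
M.~Beiglb\"ock and M.~Nutz.
\newblock Martingale inequalities and deterministic counterparts.
\newblock {\em Electron. J. Probab.}, 19(95), 2014.

\bibitem{BDF}
C.~H. Bennett, D.~P. DiVincenzo, C.~A. Fuchs, T.~Mor, E.~Rains, P.~W. Shor, J.~A. Smolin, and W.~K. Wootters.
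\newblock Quantum nonlocality without entanglement.
\newblock {\em Phys. Rev. A}, 59:1070--1091, 1999.

\bibitem{BSGB}
S.~S. Bhattacharya, S.~Saha, T.~Guha, and M.~Banik.
\newblock Nonlocality without entanglement: quantum theory and beyond.
\newblock {\em Phys. Rev. Research}, 2:012068, 2020.

\bibitem{BGPW}
M.~Braverman, A.~Garg, D.~Pankratov, and O.~Weinstein.
\newblock From information to exact communication.
\newblock In {\em Proceedings of the 45th ACM Symposium on Theory of Computing}, pages 151--160, 2013.

\bibitem{Burkholder}
D.~L. Burkholder.
\newblock Boundary value problems and sharp inequalities for martingale transforms.
\newblock {\em Ann. Probab.}, 12:647--702, 1984.

\bibitem{CLMO}
A.~M. Childs, D.~Leung, L.~Man\v{c}inska, and M.~Ozols.
\newblock A framework for bounding nonlocality of state discrimination.
\newblock {\em Comm. Math. Phys.}, 323:1121--1153, 2013.

\bibitem{CCL}
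E.~Chitambar, W.~Cui, and H.-K. Lo.
\newblock Increasing entanglement monotones by separable operations.
\newblock {\em Phys. Rev. Lett.}, 108:240504, 2012.

\bibitem{CLMOW}
E.~Chitambar, D.~Leung, L.~Man\v{c}inska, M.~Ozols, and A.~Winter.
\newblock Everything you always wanted to know about LOCC (but were afraid to ask).
\newblock {\em Comm. Math. Phys.}, 328:303--326, 2014.

\bibitem{Cohen}
S.~M. Cohen.
\newblock Local approximation for perfect discrimination of quantum states.
\newblock {\em Phys. Rev. A}, 107:012401, 2023.

\bibitem{CB}
S.~Croke and S.~M. Barnett.
\newblock Difficulty of distinguishing product states locally.
\newblock {\em Phys. Rev. A}, 95:012337, 2017.

\bibitem{HR}
M.~E. Hellman and J.~Raviv.
\newblock Probability of error, equivocation, and the Chernoff bound.
\newblock {\em IEEE Trans. Inform. Theory}, 16:368--372, 1970.

\bibitem{KKB}
M.~Kleinmann, H.~Kampermann, and D.~Bru\ss.
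\newblock Asymptotically perfect discrimination in the local-operation-and-classical-communication paradigm.
\newblock {\em Phys. Rev. A}, 84:042326, 2011.

\bibitem{KB}
R.~Kunjwal and \"A.~Baumeler.
\newblock Trading causal order for locality.
\newblock {\em Phys. Rev. Lett.}, 131:120201, 2023.

\bibitem{MI}
N.~Ma and P.~Ishwar.
\newblock The infinite-message limit of two-terminal interactive source coding.
\newblock {\em IEEE Trans. Inform. Theory}, 59:4071--4094, 2013.

\end{thebibliography}
\end{document}
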